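\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{hyperref}
\usepackage[top=3cm,bottom=3cm,left=3.4cm,right=3.4cm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obser}[thm]{Observation}

\title[The degree of obstructions for Iterated Matrix Multiplication]{The degree of obstructions for\\ Iterated Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Iterated Matrix Multiplication, permanent, orbit closure, separating module, order of vanishing, asymptotic spectrum of tensors}
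\subjclass[2020]{68Q17; 15A69, 14L30, 20G05}

\begin{document}

\begin{abstract}
We show that the padded $m\times m$ permanent is separated from the orbit closure of the Iterated Matrix Multiplication polynomial in $s$ variables by an equation of degree $s^{1+o(1)}$, for all $s$ in a superpolynomial range. This degree is optimal up to a factor $m^2s^{o(1)}$. The equation can be chosen to vanish along the orbit closure with multiplicity $1-o(1)$ times its degree. The upper bound also holds for the determinant and for general circuits. It relies on the recent Euclidean Pricing Theorem for tensors.
\end{abstract}

\maketitle

\section{Introduction}

Given positive integers $q$ and $n$, let $IMM_q^n=\trace(X_n\cdots X_1)$, where $X_1,\dots,X_n$ are $q\times q$ matrices of independent variables. It is an element of $S^nV$, where $V$ is the complex vector space spanned by the $s=nq^2$ variables. Let $\Omega_q^n\subseteq S^nV$ be the closure of its $GL(V)$-orbit. If $m\le n$ and $m^2<s$, choose linearly independent elements $z,y_{11},\dots,y_{mm}$ of $V$ and consider the padded permanent $z^{n-m}\perm_m(y)\in S^nV$. We call \emph{obstruction} a homogeneous polynomial on $S^nV$ that vanishes on $\Omega^n_q$ and not on the padded permanent. This paper is about the least degree of an obstruction.

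The varieties $\Omega_q^n$ model two basic kinds of computation: formulas when $q=3$ \cite{BC}, and algebraic branching programs when $q$ grows. In \cite{Ges}, Gesmundo proposed to look for a geometric property that holds for all degenerations of $IMM_q^n$ and fails for the permanent. He determined the symmetry group of $IMM_q^n$, studied the Jacobian loci of its hypersurface, and found that its dual variety gives no such property. Geometric Complexity Theory \cite{MS} asks for the property in the form of a $GL(V)$-module of equations; see \cite{Gro,BDGIL}. For the determinant of size $n$, Landsberg, Manivel and Ressayre \cite{LMR} found such modules in degree $n(n-1)$, in the range $n<m^2/2$. Two of the natural sources of equations for a superpolynomial range are known to fail: occurrence obstructions for the determinant \cite{BIP}, and shifted partial derivatives for Iterated Matrix Multiplication \cite{GL}.

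In November 2026, Anthropic \cite{Ant} and OpenAI \cite{OAIb} announced superpolynomial lower bounds for arithmetic circuits computing the permanent; the strongest of the announced bounds have the form $m^{\Omega(\log m/(\log\log m)^2)}$, see \cite[Sec.~1]{Raz}. OpenAI's main tool is a real valued function on tensors, the Euclidean price \cite{OAIa}. Its sublevel sets are Zariski closed, so obstructions exist when $s$ is polynomial in $m$. This does not say what they look like. Counting dimensions produces equations of polynomial degree \cite{HS,KV}, but gives no control on their value at a prescribed point. The general bound for an equation that is non-zero at a prescribed point is the degree of the variety \cite[Prop.~3]{Hei}, for which B\'ezout's theorem gives an estimate exponential in $s$. We are not aware of any better bound for the permanent in the superpolynomial range.

We prove that the least degree $D_{\min}$ of an obstruction is essentially the number of variables. If $m$ is large, $q\ge3$ and $m^2<s\le m^{c\sqrt{\log m/\log\log m}}$, then
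\[
 \frac{s}{50\,m^2}\;<\;D_{\min}\;\le\;s^{1+o(1)} .
\]
Moreover, there is an obstruction of degree $D\le s^{1+o(1)}$ that vanishes along $\Omega^n_q$ with multiplicity $(1-o(1))D$. A hypersurface with this property is a substitute for the determinant of a flattening. It defines a $GL(V)$-invariant, subadditive function on $S^nV$, with closed sublevel sets, which equals $D$ at the padded permanent and is $o(D)$ on $\Omega^n_q$. Throughout the paper, multiplicity means order of vanishing; it does not refer to multiplicities of representations.

In Section 2 we recall the Euclidean Pricing Theorem and derive from it a gap between the price of an explicit tensor and the price of tensors with small circuits (Prop.~\ref{prop:gap}). The method of this section is OpenAI's, and we claim no novelty for it; we give the calculation because we need an inequality between prices, and not only the lower bound that follows from it.

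In Section 3 we turn the gap into a hypersurface of low degree and high multiplicity (Thm.~\ref{thm:transfer}). The closest earlier arguments are those of Kaski and Micha\l ek \cite{KM} and of Christandl, Hoeberechts, Nieuwboer, Vrana and Zuiddam \cite{CHNVZ}, who relate polynomial equations to asymptotic rank through the linear span of the Kronecker powers of a variety. We use the same span. The multiplicity statement comes from replacing it with the ideal that it generates, which is possible because the explicit tensor has the largest price in its format.

In Section 4 we obtain the obstructions (Thm.~\ref{thm:upper}). The result applies to the orbit closure of any form with small circuits; for the determinant of size $n$ it gives degree $n^{2+o(1)}$. The obstructions can be taken in irreducible modules whose partitions have only $s^{o(1)}$ rows. For general circuits of size $s$, degree $O(s\log s)$ suffices (Thm.~\ref{thm:circuits}).

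In Section 5 we prove the matching lower bound (Thm.~\ref{thm:main}), using a degeneration of the kind found by Strassen \cite{Str} for three matrices and by Vrana and Christandl \cite{VC} for graphs.

We state the limits of these results. The upper bounds depend on Theorem~\ref{thm:pricing}, which is quoted from a recent preprint and not reproved here. We do not improve the lower bounds on the complexity of the permanent: our range for $s$ is smaller than the best one announced. Finally, the obstructions are solutions of a linear system of exponential size, and we have no closed formula for them.

\subsection*{Notation} Logarithms are in base $2$, and $[d]=\{1,\dots,d\}$. A circuit has input gates, labeled by variables or by complex numbers, and sum and product gates of fan-in two. Its size is the total number of gates. We use freely that $\End(V)\cdot G$ is contained in the closure of $GL(V)\cdot G$, for every $G\in S^nV$.

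For an integer $d\ge 2$ and distinct $v,w\in[d]$, let $U_{vw}$ be a copy of $\bbC^d$ with basis $e_1,\dots,e_d$. Set
\[
 V_v=\bigotimes_{w\ne v}U_{vw},\qquad V_R=\bigotimes_{v\in R}V_v\quad(R\subseteq[d]),\qquad \calT=V_{[d]} .
\]
The standard basis vectors of $V_1,\dots,V_d$ are regarded as $k=d^d$ variables $x$. For $g\in\bbC[x]$, let $g_R\in V_R$ be the component of $g$ of degree one in $V_v$ for $v\in R$, and of degree zero in $V_v$ for $v\notin R$. Our explicit tensor is the tensor of the complete graph,
\[
 T=\bigotimes_{v<w}\Big(\sum_{a=1}^d e_a\otimes e_a\Big)\in\bigotimes_{v<w}(U_{vw}\otimes U_{wv})=\calT .
\]
It is also a form of degree $d$ in the variables $x$.

\section{The price of tensors with small circuits}

Let $E$ be a finite dimensional Euclidean space. A \emph{placed tensor} is an element of a tensor product of finite dimensional complex vector spaces, with a point of $E$, called its \emph{site}, assigned to each factor. Different factors may have the same site. The \emph{wire} of dimension $r$ between distinct points $y,y'$ is $\sum_a e_a\otimes e_a\in\bbC^r\otimes\bbC^r$, with its factors placed at $y$ and $y'$. For a finite non-empty set $Y\subseteq E$, the normalized mean width is
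\[
 \delta(Y)=\sqrt{2\pi}\;\mathbb{E}\,\max_{y\in Y}\langle \gamma,y\rangle ,
\]
where $\gamma$ is a standard Gaussian vector in $E$. We need the following part of the Euclidean Pricing Theorem.

\begin{thm}[{\cite[Thm.~1.1]{OAIa}}, in the form stated in {\cite[Def.~4.6 and Thm.~2]{Raz}}]\label{thm:pricing}
There is a function $H$ on placed tensors, with values in $\bbR_{\ge0}$ on non-zero tensors and $H(0)=-\infty$, satisfying the following.
\begin{enumerate}[(i)]
\item $H(X\otimes X')=H(X)+H(X')$, where every factor keeps its site.
\item Applying a linear map to the tensor product of the factors at one site does not increase $H$. Discarding a one-dimensional factor does not change $H$, and non-zero scalars have $H=0$.
\item The wire of dimension $r$ between $y$ and $y'$ has $H=|y-y'|\log r$.
\item If $X_1,\dots,X_K$ have the same factors and the same placement, with set of sites $Y$, then
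\[
 H(X_1+\dots+X_K)\le\max_j H(X_j)+\delta(Y)\log K .
\]
\end{enumerate}
\end{thm}

The number $H(X)$ is called the \emph{price} of $X$. From now on $E=\bbR^d$, with orthonormal basis $b_1,\dots,b_d$. In $\calT$, and in every tensor power of $\calT$, each copy of $U_{vw}$ is placed at $b_v-b_w$. Let $Y_d$ be the set of these sites. The expected maximum of $d$ standard Gaussians is at most $\sqrt{2\ln d}$, so
\begin{equation}\label{eq:width}
 \delta(Y_d)\le 2\sqrt{2\pi}\,\sqrt{2\ln d}\le 6\sqrt{\log d}.
\end{equation}
The tensor $T$ is a product of $\binom d2$ wires of dimension $d$ and length $2\sqrt2$. Hence its price is
\[
 h:=H(T)=\sqrt2\,d(d-1)\log d .
\]
No tensor of this format has a larger price, and the same holds for powers:

\begin{lemma}\label{lemma:star}
For every $j\ge 0$ and every $Z\in\calT^{\otimes j}$, we have $H(Z)\le jh$.
\end{lemma}
\begin{proof}
Join the site of each of the $jd(d-1)$ factors to the origin by a wire of dimension $d$. Every wire has length $\sqrt2$, so the product of the wires has price $jh$. At the origin, apply the linear form whose coefficients are the entries of $Z$. The result is $Z$.
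\end{proof}

We call $S\subseteq[d]$ \emph{balanced} if $d/3<|S|\le 2d/3$. A tensor of low rank across a balanced set can be assembled at two points instead of one, and this is cheaper. The construction is the one of \cite[Lemma~5.2]{Raz}, where it is credited to OpenAI.

\begin{lemma}\label{lemma:hubs}
Let $S$ be balanced, and let $X=\sum_{i=1}^\rho A_i\otimes B_i$ with $A_i\in V_S$ and $B_i\in V_{[d]\setminus S}$. Then
\[
 H(X)\le h-\frac{d\log d}{4}+\frac{2\log\rho}{\sqrt d}.
\]
\end{lemma}
\begin{proof}
Let $\chi_v=1$ for $v\in S$ and $\chi_v=-1$ otherwise, and set $\xi=\frac1d\sum_v\chi_vb_v$, so that $|\xi|^2=1/d$. Take a wire of dimension $d$ from $b_v-b_w$ to $\chi_v\xi$ for every ordered pair $(v,w)$, and a wire of dimension $\rho$ from $\xi$ to $-\xi$. At $\xi$, apply the linear form given by the entries of $A_1,\dots,A_\rho$; at $-\xi$, the one given by the entries of $B_1,\dots,B_\rho$. The result is $X$. Therefore
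\[
 H(X)\le \log d\,\sum_{v\ne w}|b_v-b_w-\chi_v\xi|+\frac{2\log\rho}{\sqrt d}.
\]
The number $|b_v-b_w-\chi_v\xi|^2$ equals $2+1/d$ if $\chi_v=\chi_w$, and $2+1/d-4/d$ otherwise. The second case occurs for $2|S|(d-|S|)\ge 4d^2/9$ ordered pairs. From $\sqrt{2+t}\le\sqrt2+t/(2\sqrt2)$ we get
\[
 \sum_{v\ne w}|b_v-b_w-\chi_v\xi|\le\sqrt2\,d(d-1)+\frac{(d-1)-16d/9}{2\sqrt2}\le\sqrt2\,d(d-1)-\frac d4 .\qedhere
\]
\end{proof}

The next lemma is the multilinear version of a standard decomposition of circuits, which goes back to Hyafil \cite{Hya}.

\begin{lemma}\label{lemma:hyafil}
If $g\in\bbC[x]$ has a circuit of size $\rho$, then $g_{[d]}=\sum_S X_S$, where $S$ runs over the balanced sets and $X_S\in V_S\otimes V_{[d]\setminus S}$ has rank at most $\rho$.
\end{lemma}
\begin{proof}
Let $g^1,\dots,g^\rho$ be the polynomials computed at the gates, in topological order. We show by induction on $i$ that, whenever $|R|>d/3$,
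\[
 g^i_R\in\sum_{j=1}^\rho\ \sum_{\substack{S\subseteq R\\ S\text{ balanced}}} g^j_S\otimes V_{R\setminus S}.
\]
This is clear if $R$ is balanced, so suppose $|R|>2d/3$. At an input gate, $g^i_R=0$. At a sum gate, the claim is inherited from the two summands. If $g^i=g^ag^b$, then $g^i_R=\sum_{R'\subseteq R}g^a_{R'}\otimes g^b_{R\setminus R'}$. In each term, one of the sets $R'$ and $R\setminus R'$ has more than $d/3$ elements, and the induction hypothesis applies to the corresponding factor. The case $R=[d]$ is the statement.
\end{proof}

\begin{prop}\label{prop:gap}
Let $d$ be sufficiently large and let $\log\rho\le\frac1{32}d^{3/2}\log d$. If $g\in\bbC[x]$ has a circuit of size at most $\rho$, then
\[
 H(g_{[d]})\le h-\frac{d\log d}{8}.
\]
\end{prop}
\begin{proof}
There are at most $2^d$ balanced sets. By Lemmas \ref{lemma:hubs} and \ref{lemma:hyafil}, Theorem~\ref{thm:pricing}(iv) and \eqref{eq:width},
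\[
 H(g_{[d]})\le h-\frac{d\log d}{4}+\frac{d\log d}{16}+6d\sqrt{\log d}.
\]
For large $d$, the last term is at most $\frac1{16}d\log d$.
\end{proof}

\section{From prices to multiplicities}

Let $P\ne0$ be a form of degree $D$ on a vector space $W$, and let $f\in W$. Denote by $\deg_fP$ the degree in $\tau$ of $P(f'+\tau f)$, for general $f'\in W$. Equivalently, $\deg_fP$ is the largest $j$ such that $\partial_f^{\,j}P\ne0$. In Taylor's formula
\[
 P(f+f')=\sum_j\frac1{j!}\,(\partial_f^{\,j}P)(f'),
\]
the $j$-th term has degree $D-j$ in $f'$. Hence the multiplicity of the hypersurface $\{P=0\}$ at $f$ is
\[
 \mult_fP=D-\deg_fP .
\]
In particular, $P(f)\neq0$ if and only if $\deg_fP=D$. We set $\deg_f0=-\infty$.

\begin{obser}\label{obs:measure}
The condition $\deg_fP<u$ means $\partial_f^{\,u}P=0$, so it is linear in $P$ and Zariski closed in $f$. Since $\partial_f$ and $\partial_{f'}$ commute, $\deg_{f+f'}P\le\deg_fP+\deg_{f'}P$. Therefore, if $W=S^nV$, the function
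\[
 \mu_P(f)=\max_{L\in GL(V)}\deg_{L\cdot f}P
\]
is $GL(V)$-invariant and subadditive, and its sublevel sets are closed. The model case is the determinant on a space of square matrices, for which $\deg_f\det$ is the rank of $f$. Thus $\mu_P$ generalizes the rank of a square flattening.
\end{obser}

We now show that a family of cheap tensors lies in the locus of very high multiplicity of a hypersurface that avoids $T$. The degree of the hypersurface depends only on the Hilbert function of the family.

\begin{thm}\label{thm:transfer}
Let $d$ be sufficiently large, and let $\mathcal Y\subseteq\calT$ be a set of tensors of price at most $h-\frac18d\log d$. Let $u\ge1$ be an integer such that
\[
 \dim\,\mathrm{span}\{X^{\otimes u}:X\in\mathcal Y\}\le 2^u .
\]
Then for every integer $D$ with $u\le D\le 2^du$ there is a form $Q$ of degree $D$ on $\calT$ such that
\[
 Q(T)\ne0\qquad\text{and}\qquad \deg_XQ<u\ \text{ for all }X\in\mathcal Y .
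\]
\end{thm}
\begin{proof}
For $I\subseteq[D]$, $X\in\calT$ and $Z\in\calT^{\otimes(D-|I|)}$, let $X^{\otimes I}\otimes Z\in\calT^{\otimes D}$ be the tensor having $X$ in each position of $I$ and $Z$ in the remaining positions. Let $J$ be the linear span of all such tensors with $|I|=u$ and $X\in\mathcal Y$. We claim that $T^{\otimes D}\notin J$.

Choose $X_1,\dots,X_K\in\mathcal Y$, with $K\le2^u$, whose $u$-th powers span the $u$-th powers of all elements of $\mathcal Y$. Collecting terms, every element of $J$ can be written as
\[
 \sum_{|I|=u}\ \sum_{j=1}^K X_j^{\otimes I}\otimes Z_{I,j},\qquad Z_{I,j}\in\calT^{\otimes(D-u)} .
\]
The number of summands is at most $2^u\binom Du\le2^u(e\,2^d)^u\le2^{(d+3)u}$. By Theorem~\ref{thm:pricing}(i) and Lemma~\ref{lemma:star}, each summand has price at most
\[
 u\Big(h-\frac{d\log d}8\Big)+(D-u)h=Dh-\frac{ud\log d}{8}.
\]
All summands are placed on $Y_d$. By Theorem~\ref{thm:pricing}(iv) and \eqref{eq:width}, every element of $J$ has price at most
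\[
 Dh-u\Big(\frac{d\log d}{8}-6(d+3)\sqrt{\log d}\Big).
\]
For large $d$ this is strictly less than $Dh=H(T^{\otimes D})$, and the claim follows.

Let $\phi$ be a linear form on $\calT^{\otimes D}$ that vanishes on $J$ and not on $T^{\otimes D}$. Define $Q(X)=\phi(X^{\otimes D})$. Then $Q(T)\ne0$. For $X\in\mathcal Y$ and $X'\in\calT$,
\[
 Q(X'+\tau X)=\sum_{I\subseteq[D]}\tau^{|I|}\,\phi\big(X^{\otimes I}\otimes X'^{\otimes(D-|I|)}\big).
\]
The tensors with $|I|\ge u$ belong to $J$, so this polynomial has degree less than $u$ in $\tau$.
\end{proof}

\section{Equations that do not vanish on the permanent}

We first fix the parameters. For an integer $s$, let $d=d(s)$ be the least integer $d\ge 2$ such that
\begin{equation}\label{eq:d}
 d^{3/2}\log d\ge128\log s ,
\end{equation}
and let $k=d^d$ as before. Then $d=\Theta\big((\log s/\log\log s)^{2/3}\big)$. Hence there is an absolute constant $C$ such that, for large $s$,
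\[
 d\ge\sqrt{\log s}\qquad\text{and}\qquad k^2\le\kappa(s):=2^{C(\log s)^{2/3}(\log\log s)^{1/3}}.
\]
Note that $\kappa(s)=s^{o(1)}$. By \eqref{eq:d}, Proposition~\ref{prop:gap} applies with $\rho=s^4$.

\begin{lemma}\label{lemma:valiant}
There are constants $c>0$ and $m_0$ with the following property. Suppose
\begin{equation}\label{eq:range}
 m\ge m_0\qquad\text{and}\qquad m^2<s\le m^{c\sqrt{\log m/\log\log m}} .
\end{equation}
Then $k\le m$, and $T=\perm_m(A)$ for some $m\times m$ matrix $A$ whose entries are variables $x$ or complex numbers.
\end{lemma}
\begin{proof}
The coefficients of $T$ are $0$ or $1$, and the coefficient of a given monomial can be computed in time polynomial in $k$. By Valiant's criterion and the completeness of the permanent (\cite{Val}, see \cite[Ch.~2]{Bur}), there is a constant $a\ge1$ such that $A$ exists whenever $m\ge k^a$. Under \eqref{eq:range} we have $\log s\le c(\log m)^{3/2}(\log\log m)^{-1/2}$ and, if $c\le 1$, $\log\log s\le\frac32\log\log m$. Therefore $\log k\le C(3/2)^{1/3}c^{2/3}\log m$, which is at most $(\log m)/a$ if $c$ is small.
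\end{proof}

We call a pair $(m,s)$ \emph{admissible} if it satisfies \eqref{eq:range}. We take $m_0$ large enough that all the estimates made for large $s$ or large $d$ hold for admissible pairs.

\begin{thm}\label{thm:upper}
Let $(m,s)$ be admissible, let $\dim V=s$ and let $m\le n\le s$. Let $G\in S^nV$ have a circuit of size at most $s^3$, and let $\Omega$ be the closure of $GL(V)\cdot G$. Then there is a form $P$ on $S^nV$, of degree $D\le s\,\kappa(s)$, such that
\[
 P(z^{n-m}\perm_m)\ne0\qquad\text{and}\qquad \mult_fP>\big(1-2^{-\sqrt{\log s}}\big)D\ \text{ for all }f\in\Omega .
\]
Moreover, $P$ can be chosen in an irreducible submodule of $S^D(S^nV^*)$ isomorphic to $S_\lambda V^*$, where the partition $\lambda$ has at most $\kappa(s)$ rows and at most $s\,\kappa(s)$ boxes outside its first row.
\end{thm}
\begin{proof}
Let $A$ be as in Lemma~\ref{lemma:valiant}. Define a linear map
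\[
 \Lambda:V\to\bbC\cdot1\oplus V_1\oplus\dots\oplus V_d
\]
by $\Lambda(z)=1$, $\Lambda(y_{ij})=A_{ij}$, and $\Lambda=0$ on a complement of the span of these variables. Every variable $x$ occurs in $T$, hence in $A$, so $\Lambda$ is surjective. Extend $\Lambda$ to a homomorphism of algebras $\mathrm{Sym}(V)\to\bbC[x]$, and define the linear map
\[
 \pi:S^nV\to\calT,\qquad \pi(f)=\Lambda(f)_{[d]} .
\]
By construction, $\pi(z^{n-m}\perm_m)=T$.

Let $\mathcal Y=\pi(GL(V)\cdot G)$. For $L\in GL(V)$, the polynomial $\Lambda(L\cdot G)$ is obtained by substituting $s$ affine forms in $k\le s$ variables into $G$. It has a circuit of size at most $s^3+5s^2\le s^4$. By Proposition~\ref{prop:gap}, every element of $\mathcal Y$ has price at most $h-\frac18d\log d$.

The tensor $\pi(L\cdot G)$ is a polynomial of degree at most $n$ in the $p=s(k+1)$ entries of $\Lambda\circ L$. Its $u$-th tensor power is a polynomial of degree at most $nu$ in the same entries, and so it lies in the span of the at most $(nu+1)^p$ coefficients of this polynomial. Take $u=5p\lceil\log s\rceil$. For large $s$ we have $nu+1\le s^5$, so this span has dimension at most $s^{5p}\le2^u$.

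Apply Theorem~\ref{thm:transfer} with $D=2^du$, and set $P=Q\circ\pi$. Since $\log s\le d^2$, for large $d$ we have
\[
 dD\le s\cdot 5(k+1)d^3\,2^d\le sk^2\le s\,\kappa(s).
\]
We have $P(z^{n-m}\perm_m)=Q(T)\ne0$. For $f$ in the orbit of $G$ we have $\deg_fP\le\deg_{\pi(f)}Q<u$. By Observation~\ref{obs:measure}, $\deg_fP<u$ holds on all of $\Omega$. Therefore $\mult_fP>(1-2^{-d})D$ on $\Omega$, which proves the first statement.

For the second one, let $M$ be the space of forms $P'$ of degree $D$ with $\deg_fP'<u$ for all $f\in\Omega$. It is a $GL(V)$-module, so it contains the isotypic components $P_\lambda$ of $P$. Fix $\lambda$ such that $P_\lambda$ does not vanish on the padded permanent. Decompose the $\lambda$-isotypic part of $M$ into irreducible modules, and replace $P$ by a summand of $P_\lambda$ that does not vanish on the padded permanent.

It remains to bound $\lambda$. Choose a basis of $V$ consisting of $z$, of one preimage under $\Lambda$ of each variable $x$, and of a basis of $\ker\Lambda$. Each coordinate of $\pi(f)$ is the coefficient in $f$ of a monomial in the first $k+1$ basis vectors, in which $z$ has exponent $n-d$. Hence $Q\circ\pi$ is a sum of weight vectors whose weights have at most $k+1$ non-zero entries, one of which is $(n-d)D$; here we use the usual sign convention for modules of polynomial functions. Projection to an isotypic component preserves weights, so one of these weights occurs in $S_\lambda V^*$. Its decreasing rearrangement is then dominated by $\lambda$. Thus $\lambda$ has at most $k+1\le\kappa(s)$ rows, and $|\lambda|-\lambda_1\le nD-(n-d)D=dD\le s\,\kappa(s)$.
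\end{proof}

The theorem applies to $G=IMM^n_q$, with $s=nq^2$, which has circuits of size $O(nq^3)$. It also applies to $G=\det_n$, with $s=n^2$, which has circuits of size $O(n^4)$ \cite{Ber}. In both cases, the function $\mu_P$ of Observation~\ref{obs:measure} equals $D$ at the padded permanent and is smaller than $2^{-\sqrt{\log s}}D$ on the orbit closure.

For general circuits there are fewer parameters, and the bound improves.

\begin{thm}\label{thm:circuits}
Let $(m,s)$ be admissible. There is a form of degree $7s\lceil\log s\rceil$ on $S^m\bbC^{m^2}$ that vanishes at every form having a circuit of size at most $s$, and does not vanish at $\perm_m$.
\end{thm}
\begin{proof}
Let $\pi(f)=f(A)_{[d]}$, so that $\pi(\perm_m)=T$. If $f$ has a circuit of size at most $s$, so does $f(A)$. Let $\mathcal Y$ be the set of all tensors $g_{[d]}$, where $g\in\bbC[x]$ has a circuit of size at most $s$. By Proposition~\ref{prop:gap}, they have price at most $h-\frac18d\log d$.

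We may assume that the circuits have exactly $s$ gates and that the output is the last one. Call \emph{shape} a circuit in which the values of the scalar inputs are left unspecified. There are at most $(2s^2+k+1)^s\le s^{3s}$ shapes. Fix one, and write the polynomial computed at gate $i$ as $c_i+f_i$, where $c_i\in\bbC$ and $f_i(0)=0$. At an input gate, $f_i$ is zero or a variable. At a sum gate and at a product gate, respectively,
\[
 f_i=f_a+f_b,\qquad f_i=f_af_b+c_af_b+c_bf_a\qquad(a,b<i).
\]
Regard $c_1,\dots,c_s$ as independent parameters in these recursions. By induction on $i$, the part of $f_i$ of degree $j\ge1$ in $x$ has degree at most $ij$ in the parameters. So, for a fixed shape, $g_{[d]}$ is a value of a polynomial map of degree at most $ds$ in $s$ parameters.

With $u=7s\lceil\log s\rceil$, the $u$-th powers of the elements of $\mathcal Y$ therefore span a space of dimension at most $s^{3s}(dsu+1)^s\le s^{7s}\le2^u$. Apply Theorem~\ref{thm:transfer} with $D=u$. The inequality $\deg_XQ<D$ means $Q(X)=0$, so $Q\circ\pi$ is the required form.
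\end{proof}

\section{The least degree of an obstruction}

In this section we show that $\Omega^n_q$ contains all padded forms with at most $s/(50m^2)$ monomials. Theorem~\ref{thm:pricing} is not needed for this. The first step is the degeneration of a cycle to a diagonal tensor, in the manner of \cite{Str,VC}; we give a direct proof with an explicit count.

\begin{lemma}\label{lemma:progressions}
Let $m\ge2$ and $p\ge1$. Every sum of at most $\lceil p^2/(m-1)\rceil$ products of $m$ linear forms is a limit of forms $\trace(Y_m\cdots Y_1)$, where the $Y_\alpha$ are $p\times p$ matrices of linear forms.
\end{lemma}
\begin{proof}
Let the $(j,i)$ entry of $Y_\alpha$ be $\eps^{(m-1)(j-i)^2}\ell^\alpha_{ij}$ if $\alpha<m$, and $\eps^{-(j-i)^2}\ell^m_{ij}$ if $\alpha=m$, where the $\ell^\alpha_{ij}$ are linear forms to be chosen. Then
\[
 \trace(Y_m\cdots Y_1)=\sum_{i\in[p]^m}\eps^{\omega(i)}\,\ell^1_{i_1i_2}\ell^2_{i_2i_3}\cdots\ell^m_{i_mi_1},
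\]
where
\[
 \omega(i)=(m-1)\sum_{\alpha=1}^{m-1}(i_{\alpha+1}-i_\alpha)^2-(i_m-i_1)^2 .
\]
By the Cauchy--Schwarz inequality, $\omega(i)\ge0$, with equality if and only if $i_1,\dots,i_m$ is an arithmetic progression. Hence the limit for $\eps\to0$ is the sum over the arithmetic progressions in $[p]$, including the constant and the decreasing ones.

A progression is determined by its terms in any two given positions, so distinct progressions involve disjoint sets of the forms $\ell^\alpha_{ij}$. Their products can therefore be prescribed independently. Finally, progressions correspond to pairs $(i_1,i_m)\in[p]^2$ with $i_1\equiv i_m$ modulo $m-1$. Again by Cauchy--Schwarz, there are at least $p^2/(m-1)$ such pairs.
\end{proof}

\begin{lemma}\label{lemma:sparse}
Let $q\ge3$ and $n\ge m\ge2$. There is an integer $t\ge nq^2/(50m^2)$ such that $z^{n-m}f\in\Omega^n_q$ whenever $f$ is a sum of at most $t$ products of $m$ linear forms.
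\end{lemma}
\begin{proof}
Let $p=\lfloor q/3\rfloor\ge q/5$ and $N=\lfloor n/m\rfloor\ge n/(2m)$. Take $p\times p$ matrices of linear forms $Y_{j,\alpha}$, for $j\in[N]$ and $\alpha\in[m]$. We define matrices $X_1,\dots,X_n$ consisting of $3\times3$ blocks of size $p$. In each of them, the blocks $(1,1)$ and $(3,3)$ equal $z$ times the identity. In $X_{(j-1)m+\alpha}$ we also put $Y_{j,\alpha}$ in the block $(2,1)$ if $\alpha=1$, in the block $(2,2)$ if $1<\alpha<m$, and in the block $(3,2)$ if $\alpha=m$. All other blocks are zero. The block $(3,1)$ of $X_n\cdots X_1$ is then
\[
 z^{n-m}\sum_{j=1}^NY_{j,m}\cdots Y_{j,1}.
\]
Let $B$ be the constant matrix having the identity in the block $(1,3)$ and zero elsewhere. Replacing $X_n$ with $BX_n$, and completing the matrices to size $q$ with zeros, we obtain
\[
 z^{n-m}\sum_{j=1}^N\trace(Y_{j,m}\cdots Y_{j,1})\in\End(V)\cdot IMM^n_q\subseteq\Omega^n_q .
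\]
By Lemma~\ref{lemma:progressions}, we can take $t=N\lceil p^2/(m-1)\rceil\ge nq^2/(50m^2)$.
\end{proof}

The last ingredient is an elementary fact, whose analogue for the determinant appears in \cite{IP}.

\begin{obser}\label{obs:sparse}
Let $P$ be a form of degree $D$ on a vector space, and let $W$ be a subspace, with a fixed basis, on which $P$ is not identically zero. If $P$ vanishes on all vectors of $W$ with at most $t$ non-zero coordinates, then $D>t$. Indeed, a monomial of $P|_W$ involves at most $D$ coordinates, and $P$ is not identically zero on the corresponding coordinate subspace.
\end{obser}

We can now determine the least degree of an obstruction.

\begin{thm}\label{thm:main}
Let $q\ge3$, $n\ge m$ and $s=nq^2$, and suppose that $(m,s)$ is admissible. The least degree $D_{\min}$ of an equation of $\Omega^n_q$ that does not vanish on $z^{n-m}\perm_m$ satisfies
\[
 \frac{s}{50\,m^2}<D_{\min}\le s\cdot2^{C(\log s)^{2/3}(\log\log s)^{1/3}} .
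\]
In particular, $D_{\min}=(nq^2)^{1+o(1)}$ along every admissible sequence in which $nq^2$ grows faster than every power of $m$.
\end{thm}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper} for $G=IMM^n_q$. For the lower bound, apply Observation~\ref{obs:sparse} to the space $W=z^{n-m}\cdot S^m\langle y_{ij}\rangle$ with its monomial basis. An obstruction is not identically zero on $W$. By Lemma~\ref{lemma:sparse}, it vanishes on all elements of $W$ with at most $t$ monomials, where $t\ge s/(50m^2)$.
\end{proof}

\textsc{Examples}

We close by specializing the bounds to four models. In each case the parameters are assumed to be admissible.

\subsection*{No padding} For $n=m$, Lemma~\ref{lemma:progressions} applies directly with $p=q$. It gives
\[
 \frac{q^2}{m-1}<D_{\min}\le(mq^2)^{1+o(1)} .
\]
So the least degree of an obstruction is essentially the square of the width.

\subsection*{Formulas} For $q=3$ we obtain $9n/(50m^2)<D_{\min}\le n^{1+o(1)}$.

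\subsection*{Circuits} A form of degree $m$ in $m^2$ variables with $t$ monomials has a circuit of size at most $m^2+t(m+2)$. By Observation~\ref{obs:sparse} and Theorem~\ref{thm:circuits}, the least degree of an equation separating $\perm_m$ from the circuits of size $s$ lies between $(s-m^2)/(m+2)$ and $7s\lceil\log s\rceil$.

\subsection*{The determinant} Theorem~\ref{thm:upper} separates the padded permanent from the orbit closure of $\det_n$ in degree $n^{2+o(1)}$. Thus the exponent $2$ in the degree of the equations of \cite{LMR} still suffices for superpolynomial $n$. The lower bound from Observation~\ref{obs:sparse} is only of order $n/m$ here, as in \cite{IP}, and we do not know the correct exponent.

\end{document}
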